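\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\title[A short proof of the factorization of Dirac operators]
{A short proof of the factorization of Dirac operators on
almost-regular fibrations}
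\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kaad and van Suijlekom: on an
almost-regular fibration of spin$^c$ manifolds, the Dirac operator is the
unbounded Kasparov product of the vertical Dirac operator and the Dirac operator
of the base, up to a curvature term. We check the conditions of Connes and
Skandalis directly. The main point is that a lower bound on an anticommutator
survives when one of the two operators is replaced by its bounded transform. This
is used twice, with a cutoff function inserted in between. The proof needs no
version of Kucerovsky's theorem and no localized representatives of KK-classes.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the splitting of a Dirac operator into a part along the
fibers and a part along the base of a singular fibration. The total space $\ov M$
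is an even dimensional Riemannian spin$^c$ manifold. After finitely many compact
submanifolds of codimension at least two are removed, what remains is a manifold
$M$ with a proper Riemannian submersion onto an even dimensional spin$^c$
manifold $B$. No completeness is assumed. Kaad and van Suijlekom \cite{KS20},
motivated by torus actions, proved that on a core of $D_{\ov M}$
\[
D_{\ov M} = D_V\times_\nabla D_B + \tfrac i8\, c(\Omega) .
\]
Here $D_V\times_\nabla D_B$ is the tensor sum of the vertical Dirac operator and
the Dirac operator of $B$, and $\Omega$ is the curvature of the submersion. They
also proved that the tensor sum represents the interior Kasparov product, and that
\[
\iota^*[\ov M] = [M] = [D_V]\hot_{C_0(B)}[B]
\qquad\text{in } KK_0(C_0(M),\mathbb C),
\]
where $\iota:C_0(M)\to C_0(\ov M)$ is the inclusion. We reprove all of this
(Theorem~\ref{t:main}), including the fact that $D_V$ is an unbounded Kasparov
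module (Theorem~\ref{t:vertical}) and the factorization for proper submersions
(Theorem~\ref{t:product}).

The difficulty lies in the positivity condition of Connes and Skandalis. Write
$S=D_V\otimes1$, let $D$ be either $D_M$ or the tensor sum, and let $F_S$ denote
the bounded transform of $S$. The anticommutator $\{S,D\}$ is bounded below only
over compact subsets of $B$, and $D$ need not be selfadjoint. We choose a
selfadjoint extension $\wh D$ of $D$ and a cutoff function $\phi$ on $B$, and
argue as follows:
\[
\begin{aligned}
&\{S,D\}\ge-C &&\text{over a compact subset of }B\\
\Longrightarrow\quad&\{F_S,D\}\ge-C &&\text{over the same subset}\\
\Longrightarrow\quad&\{\phi F_S\phi,\wh D\}\ge-C' &&\text{on all of }\Dom\wh D\\
\Longrightarrow\quad&\{\phi F_S\phi,F_{\wh D}\}\ge-C'(1+\wh D^2)^{-1/2}.
\end{aligned}
\]
The first and third implications are the same elementary statement
(Lemma~\ref{l:lower}). The first is local over $B$, because the resolvents of $S$
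act fiber by fiber. The second costs only a bounded term, because $F_S$ is
bounded. The last right-hand side is locally compact however large $C'$ is, so no
uniform constants are required.

\bigskip

Let us compare this with earlier work. In bounded KK-theory the factorization of
the fundamental class goes back to Connes and Skandalis \cite{CS84}. The unbounded
version for compact manifolds was deduced in \cite{KS18} from Kucerovsky's
theorem \cite{Kuc97}. The proof in \cite{KS20} relies on an extension of that
theorem to half-closed chains, obtained in \cite{KS19} by means of unbounded
modular cycles. The same machinery is used there to show that the curvature term,
which may be unbounded, does not affect the KK-class. The closest later work is
that of van den Dungen \cite{Dun18,Dun20}, who gave an independent proof.
Following Higson, he builds a new representative of the vertical class from
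selfadjoint local pieces, which are rescaled separately and glued by a partition
of unity. His results also cover non-compact fibers and noncommutative algebras,
which ours do not. For the theorem of \cite{KS20}, the three implications above
replace both constructions, and they apply with or without the curvature term.

Most of the individual ingredients are known. The use of resolvent integrals for
commutators is due to Baaj and Julg \cite{BJ83}, and their use for the connection
and positivity conditions is due to Kucerovsky \cite{Kuc97}; see also
\cite{LM19,Dun20}. Lemma~\ref{l:lower} is a one-operator form of his positivity
argument. The contribution here is to transform one operator at a time and to
localize between the two steps. Independence of the chosen extension of $D$ is a
result of Baum, Douglas and Taylor \cite{BDT89} and of Hilsum \cite{Hil10}, and the
extension we use appears for instance in \cite{FMR14}. The curvature computation
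follows \cite{Bis86,BGV92,KS18}. The estimate of Lemma~\ref{l:estimate} and the
cutoff argument of Proposition~\ref{p:remove} are shortened from \cite{KS20}. All
of these are proved below in the form needed.

\subsection*{Conventions and quoted results}
Manifolds have no boundary, and differential operators have smooth coefficients.
A symmetric differential operator is first defined on compactly supported smooth
sections, and its closure is denoted by the same letter. We write
$F_D=D(1+D^*D)^{-1/2}$ and $\{A,Y\}=AY+YA$.

From KK-theory we use that the bounded transform of an unbounded Kasparov module
is a Kasparov module \cite{BJ83}, and the Connes--Skandalis description of the
product (Theorem~\ref{t:CS}). From analysis we use the Rellich and Sobolev
embedding theorems and the following standard facts about a symmetric elliptic
first-order operator $D$ on a Riemannian manifold $N$; see
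\cite[Chapter~10]{HR00}.
\begin{itemize}
\item[(E1)] If $N$ is compact, then $D+i\lambda:H^{m+1}\to H^m$ is invertible for
every integer $m\ge0$ and every real $\lambda\ne0$.
\item[(E2)] Each $a\in C_c^\infty(N)$ maps $\Dom D^*$, with its graph norm,
boundedly into the $H^1$-sections supported in $\supp a$. Hence
$a:\Dom D^*\to L^2$ is compact. A compactly supported $H^1$-section lies in
$\Dom D$, and it is a limit in the graph norm of smooth sections supported in any
given neighborhood of its support.
\end{itemize}

\section{Vertical operators and unbounded Kasparov modules}\label{s:vertical}
Let $\pi:M\to B$ be a proper submersion with a smooth Riemannian metric along the
fibers $M_b$, and let $E\to M$ be a hermitian vector bundle. Functions on $B$ are
regarded as functions on $M$. Completing $\Gamma_c^\infty(E)$ in the inner product
\[
\inn{u,v}(b)=\int_{M_b}\inn{u,v}_E\,d\mu_b
\]
gives a Hilbert $C_0(B)$-module $X$, on which $C_0(M)$ acts by multiplication.
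For compact $K\subseteq B$, let $\Gamma_K^\infty(E)$ be the space of smooth
sections supported in $\pi^{-1}(K)$. Since $\pi$ is proper, the union of these
spaces is $\Gamma_c^\infty(E)$.

A first-order differential operator $D$ on $E$ is \emph{vertical} if it commutes
with $C^\infty(B)$. It then restricts to operators $D_b$ on the fibers. We call it
\emph{vertically elliptic and symmetric} if every $D_b$ is elliptic and symmetric.

\begin{thm}\label{t:vertical}
If $D$ is vertically elliptic and symmetric, then $(C_c^\infty(M),X,D)$ is an
unbounded Kasparov module from $C_0(M)$ to $C_0(B)$. It is even if $E$ is graded
and $D$ is odd.
\end{thm}

The theorem follows from a lemma that will also be used in the next section.

\begin{lma}\label{l:fiber}
Let $D$ be vertically elliptic and symmetric, and let $K\subseteq B$ be compact.
\begin{enumerate}
\item For real $\lambda\ne0$, the operator $D+i\lambda$ is a bijection of
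$\Gamma_K^\infty(E)$.
\item For each vertical first-order operator $V$ on $E$ there is a constant $C$
such that $\|V_bu\|\le C\|(D_b+i)u\|$ for all $b\in K$ and all smooth sections $u$
over $M_b$.
\item For $\phi\in C_c^\infty(B)$, the operator $\phi(D+i)^{-1}$ extends to a
compact operator on $X$.
\end{enumerate}
\end{lma}

\begin{proof}
All three statements are local on $B$. Over a coordinate ball $\cO$, Ehresmann's
theorem identifies $M$ with $\cO\times M_0$, where $M_0$ is the compact fiber over
the center. Parallel transport along the rays of $\cO$, for any hermitian
connection, identifies $E$ unitarily with the pullback of $E|_{M_0}$. After
multiplication by $(d\mu_b/d\mu_0)^{1/2}$, every $L^2(M_b,E)$ is identified
unitarily with $L^2(M_0,E)$. A vertical first-order operator is now a smooth map
from $\cO$ to the Banach space of bounded operators $H^{m+1}\to H^m$ over $M_0$.
By (E1) and the smoothness of inversion,
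\[
b\longmapsto (D_b+i\lambda)^{-1}:H^m\to H^{m+1}
\]
is smooth in operator norm for every $m\geq0$.

Thus the unique fiberwise solution $v$ of $(D+i\lambda)v=u$ is smooth when $u$ is,
and it vanishes on every fiber on which $u$ vanishes. This is (1). The map
$b\mapsto V_b(D_b+i)^{-1}$ is norm continuous on $L^2$, hence locally bounded,
which gives (2). For (3), let $\phi$ be supported in $\cO$. By Rellich's theorem,
$b\mapsto\phi(b)(D_b+i)^{-1}$ is a compactly supported, norm continuous family of
compact operators. It is therefore a uniform limit of finite sums of families
$|u(b)\rangle\langle v(b)|$, with $u,v\in\Gamma_c^\infty(E)$ supported over $\cO$.
These families are rank one operators on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vertical}]
By (1), the operators $D\pm i$ have dense range in $X$. So the closure of $D$ is
selfadjoint and regular \cite[Lemmas 9.7 and 9.8]{Lan95}. For
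$a\in C_c^\infty(M)$, the commutator $[D,a]$ is a compactly supported bundle map.
Hence it is bounded and $a$ preserves $\Dom D$. Finally, $a=a\phi$ for some
$\phi\in C_c^\infty(B)$, so $a(D+i)^{-1}$ is compact by (3).
\end{proof}

\section{Factorization along a proper submersion}\label{s:factor}
Now let $\pi:M\to B$ be a proper Riemannian submersion of even dimensional
spin$^c$ manifolds. The graded spinor bundles $E_M$ and $E_B$ carry Clifford
multiplications $c$ and $c_B$, with $c(Z)^*=c(Z)$ and $c(Z)^2=|Z|^2$ for real
vectors $Z$. They also carry even hermitian Clifford connections $\nabla^{E_M}$
and $\nabla^{E_B}$. Gradings are denoted by $\gamma$ and degrees by $\partial$.

Let $\{e_j\}$ be a local orthonormal vertical frame. Let $\{f_\alpha\}$ be a local
orthonormal frame on $B$, identified with its horizontal lift. Together they form
a frame $\{u_l\}$ on $M$, and
\[
D_M=i\sum_l c(u_l)\nabla^{E_M}_{u_l},\qquad
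D_B=i\sum_\alpha c_B(f_\alpha)\nabla^{E_B}_{f_\alpha}.
\]

\subsection{The vertical Dirac operator}
We recall the construction of \cite{KS18,KS20}. Let $\nabla^M$ and $\nabla^B$ be
the Levi-Civita connections. On $TM=T_VM\oplus T_HM$, let $\nabla^\oplus$ be the
direct sum of the compression of $\nabla^M$ to $T_VM$ and of $\pi^*\nabla^B$. Put
\[
\omega_{lmn}=\inn{(\nabla^M_{u_l}-\nabla^\oplus_{u_l})u_m,u_n},\qquad
\wt\nabla_{u_l}=\nabla^{E_M}_{u_l}+\tfrac14\sum_{m,n}\omega_{lmn}\,c(u_m)c(u_n).
\]
Since $\omega_{lmn}$ is skew in $m$ and $n$, the connection $\wt\nabla$ on $E_M$
is even and hermitian. The Clifford relations give
$[\wt\nabla_{u_l},c(Z)]=c(\nabla^\oplus_{u_l}Z)$.

The \emph{vertical spinor bundle} is
\[
E_V=\Hom_{\Cl(T_HM)}(\pi^*E_B,E_M),
\]
the bundle of maps commuting with horizontal Clifford multiplication, graded by
parity. As $\dim B$ is even, we have $\Cl(T_HM)=\End(\pi^*E_B)$. So $E_V$ is the
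bundle written $(\pi^*E_B)^*\otimes_{\Cl(T_HM)}E_M$ in \cite{KS20}. Its hermitian
form is defined by $\xi^*\xi'=\inn{\xi,\xi'}\cdot1$, and a vertical vector $Z$ acts
by $c_V(Z)\xi=c(Z)\,\xi\,\gamma_B$. Its connection $\nabla^{E_V}$ is the one
induced by $\wt\nabla$ and $\pi^*\nabla^{E_B}$. The signed evaluation map
\[
U:E_V\otimes\pi^*E_B\to E_M,\qquad
\xi\otimes r\mapsto(-1)^{\partial\xi\,\partial r}\,\xi(r),
\]
is an even unitary isomorphism. We use it as an identification, under which the
definitions give
\begin{equation}\label{e:dictionary}
\begin{gathered}
c(e_j)=c_V(e_j)\otimes1,\qquad c(f_\alpha)=\gamma_V\otimes c_B(f_\alpha),\\
\wt\nabla=\nabla^{E_V}\otimes1+1\otimes\pi^*\nabla^{E_B}.
\end{gathered}
\end{equation}

The \emph{vertical Dirac operator} is $D_V=i\sum_jc_V(e_j)\nabla^{E_V}_{e_j}$. On
each fiber it is the Dirac operator of a Clifford bundle with a hermitian Clifford
connection. Hence it is odd, vertically elliptic and symmetric. With $X$ the
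completion of $\Gamma_c^\infty(E_V)$, Theorem~\ref{t:vertical} gives an even
unbounded Kasparov module $(C_c^\infty(M),X,D_V)$.

By a partition of unity on $B$, the sections $\xi\otimes r$ with
$\xi\in\Gamma_c^\infty(E_V)$ and $r\in\Gamma_c^\infty(E_B)$ span
$\Gamma_c^\infty(E_M)$. By Fubini's theorem, $U$ therefore identifies
$X\hot_{C_0(B)}L^2(E_B)$ with $\cH=L^2(E_M)$. This is the unitary called $W\Gamma$
in \cite{KS20}.

\subsection{The tensor sum and the curvature term}
The mean curvature and the curvature of the submersion have components
\[
k_\alpha=\sum_j\inn{\nabla^M_{e_j}f_\alpha,e_j},\qquad
\Omega_{\alpha\beta j}=-\inn{[f_\alpha,f_\beta],e_j}.
\]
We put
\[
c(k)=\sum_\alpha k_\alpha c(f_\alpha),\qquad
c(\Omega)=\sum_{\alpha,\beta,j}\Omega_{\alpha\beta j}\,c(f_\alpha)c(f_\beta)c(e_j).
\]
The endomorphism $i\,c(\Omega)$ is odd and selfadjoint. With the connection
$\nabla^X_{f_\alpha}=\nabla^{E_V}_{f_\alpha}+\frac12k_\alpha$, the \emph{tensor
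sum} is defined by
\begin{equation}\label{e:sum}
\begin{split}
(D_V\times_\nabla D_B)(\xi\otimes r)={}&D_V\xi\otimes r+\gamma_V\xi\otimes D_Br\\
&+i\sum_\alpha\gamma_V\nabla^X_{f_\alpha}\xi\otimes c_B(f_\alpha)r .
\end{split}
\end{equation}

\begin{prop}\label{p:sum}
We have $D_V\times_\nabla D_B=D_M-\frac i8c(\Omega)$ on $\Gamma_c^\infty(E_M)$, so
these two operators have the same closure.
\end{prop}

\begin{proof}
By \eqref{e:dictionary}, the tensor sum equals
\[
i\sum_lc(u_l)\wt\nabla_{u_l}+\tfrac i2c(k)
=D_M+\tfrac i4\sum_{l,m,n}\omega_{lmn}\,c(u_l)c(u_m)c(u_n)+\tfrac i2c(k).
\]
The brackets $[e_j,e_{j'}]$ and $[e_j,f_\alpha]$ are vertical, and
$[f_\alpha,f_\beta]$ projects to the bracket on $B$. Koszul's formula then shows
that the only nonzero components of $\omega$, up to skew symmetry in the last two
indices, are
\[
\omega_{jj'\alpha}=-\inn{\nabla^M_{e_j}f_\alpha,e_{j'}},\qquad
\omega_{\alpha\beta j}=-\tfrac12\Omega_{\alpha\beta j},\qquad
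\omega_{j\alpha\beta}=\tfrac12\Omega_{\alpha\beta j},
\]
and that the first is symmetric in $j$ and $j'$. These contribute $-2c(k)$,
$-c(\Omega)$ and $\frac12c(\Omega)$, respectively, to the triple sum. The mean
curvature cancels, and $-\frac i8c(\Omega)$ remains.
\end{proof}

\begin{rem}
The sign of $\Omega$ is that of \cite{KS18}, where this formula originates. The
2017 preprint of \cite{KS20} recalls $\Omega$ without the minus sign, and with
that convention the term should read $+\frac i8c(\Omega)$. The rest of the proof
works for either sign.
\end{rem}

\subsection{Half-closed chains and their selfadjoint extensions}
For a closed, odd, symmetric operator $D$ on a graded Hilbert space $L^2(N,E)$,
the triple $(C_c^\infty(N),L^2(N,E),D)$ is an even \emph{half-closed chain}
\cite{Hil10} if each $a\in C_c^\infty(N)$ maps $\Dom D^*$ into $\Dom D$, has
bounded commutator with $D$, and makes $a(1+D^*D)^{-1}$ compact. We call a bounded
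operator $R$ \emph{locally compact} if $aR$ and $Ra$ are compact for all
$a\in C_0(N)$.

\begin{lma}\label{l:extension}
An odd, symmetric, elliptic first-order operator $D$ on a Riemannian manifold $N$
defines an even half-closed chain. It has an odd selfadjoint extension $\wh D$
such that $(\wh D+i)^{-1}$ and $F_D-F_{\wh D}$ are locally compact. Both $F_D$ and
$F_{\wh D}$ define Kasparov modules from $C_0(N)$ to $\mathbb C$.
\end{lma}

\begin{proof}
The first claim follows from (E2). Let $D_+$ and $D_-$ be the restrictions of the
closed operator $D$ to even and odd sections. Then
\[
\wh D=\begin{pmatrix}0&D_+^*\\D_+&0\end{pmatrix}
\qquad\text{and}\qquad
\check D=\begin{pmatrix}0&D_-\\D_-^*&0\end{pmatrix}
\]
are odd selfadjoint extensions of $D$. Both are restrictions of $D^*$, so their
resolvents are locally compact by (E2).

Let $A_1,A_2\in\{\wh D,\check D\}$ and $a\in C_c^\infty(N)$. By (E2), $a$ maps
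$\Dom A_1$ into $\Dom A_2$, and $A_2a-aA_1$ is the compactly supported bundle map
$[D,a]$. Lemma~\ref{l:intertwine} shows that $F_{A_2}a-aF_{A_1}$ is compact. It
follows that $F_{\wh D}$ defines a Kasparov module and that
$F_{\check D}-F_{\wh D}$ is locally compact. Finally, $F_D$ agrees with
$F_{\wh D}$ on even sections and with $F_{\check D}$ on odd sections. So $F_D$ is
a locally compact perturbation of $F_{\wh D}$, and it too defines a Kasparov
module.
\end{proof}

For the Dirac operator of a spin$^c$ manifold $N$, the class of $F_D$ is by
definition the fundamental class $[N]\in KK_0(C_0(N),\mathbb C)$.

\subsection{The Kasparov product}
Throughout this subsection,
\[
D=D_M+\Theta,
\]
where $\Theta$ is any smooth, odd, selfadjoint endomorphism of $E_M$, bounded or
not. By Proposition~\ref{p:sum}, this includes both $D_M$ and the tensor sum. Let
$\wh D$ and $\wh D_B$ be the extensions provided by Lemma~\ref{l:extension}.

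We begin with the connection condition. For $\xi\in X$, define
$T_\xi:L^2(E_B)\to\cH$ by $T_\xi r=\xi\otimes r$.

\begin{lma}\label{l:connection}
For homogeneous $\xi\in\Gamma_c^\infty(E_V)$, the operator
$F_{\wh D}T_\xi-(-1)^{\partial\xi}T_\xi F_{\wh D_B}$ is compact.
\end{lma}

\begin{proof}
The operator $D$ differs from \eqref{e:sum} by an endomorphism. So for
$r\in\Gamma_c^\infty(E_B)$ we have
\[
DT_\xi r-(-1)^{\partial\xi}T_\xi D_Br=Lr,
\]
where $L$ is induced by a bundle map $\pi^*E_B\to E_M$ supported in $\supp\xi$.
Thus $L$ is bounded, and $L=aL$ for some $a\in C_c^\infty(M)$. In particular,
$(\wh D+i)^{-1}L$ is compact. By closure, $T_\xi$ maps $\Dom D_B$ into $\Dom D$
and the identity holds on $\Dom D_B$.

Choose $\phi\in C_c^\infty(B)$ equal to $1$ near $\pi(\supp\xi)$. For
$r\in\Dom\wh D_B$, the vectors $T_\xi r$, $T_\xi\wh D_Br$ and $Lr$ do not change
when $r$ is replaced by $\phi r$, which lies in $\Dom D_B$ by (E2). So the
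identity extends to $\Dom\wh D_B$, and Lemma~\ref{l:intertwine} applies with
$A_1=(-1)^{\partial\xi}\wh D_B$, $A_2=\wh D$ and $Q=T_\xi$.
\end{proof}

We turn to positivity. The operator
\[
S=D_V\otimes1=i\sum_jc(e_j)\wt\nabla_{e_j}
\]
is vertically elliptic and symmetric on $E_M$. By Lemma~\ref{l:fiber}(1), its
closure in $\cH$ is selfadjoint, and the resolvents $(S+i\lambda)^{-1}$ preserve
each $\Gamma_K^\infty(E_M)$. These resolvents equal
$(D_V+i\lambda)^{-1}\otimes1$, as one sees on elementary tensors. Hence
$F_S=F_{D_V}\otimes1$, and this operator commutes with $C_0(B)$.

\begin{lma}\label{l:estimate}
For each compact $K\subseteq B$ there is $\kappa\ge0$ such that
\[
\Re\inn{S\eta,D\eta}\ge-\kappa\|\eta\|^2
\qquad\text{for all }\eta\in\Gamma_K^\infty(E_M).
\]
\end{lma}

\begin{proof}
Put $D_H=D-S$ and $V=\{S,D_H\}$. The symbols of $S$ and $D_H$ are given by
Clifford multiplication by the vertical and the horizontal part of a covector.
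These anticommute, so $V$ has order at most one. For $\phi\in C^\infty(B)$,
\eqref{e:dictionary} gives
\[
[V,\phi]=\{S,[D_H,\phi]\}
=i\,\{D_V\otimes1,\ \gamma_V\otimes c_B(\grad\phi)\}=0,
\]
because $D_V$ is odd. So $V$ is vertical. Squaring the inequality of
Lemma~\ref{l:fiber}(2) and integrating over $K$ gives
$\|V\eta\|\le C\|(S+i)\eta\|$. Therefore
\[
\Re\inn{S\eta,D\eta}=\|S\eta\|^2+\tfrac12\inn{\eta,V\eta}
\ge\|S\eta\|^2-\tfrac C2\|\eta\|\big(\|S\eta\|+\|\eta\|\big),
\]
and we may take $\kappa=C/2+C^2/16$.
\end{proof}

\begin{prop}\label{p:positive}
For each $a\in C_c^\infty(M)$ there is $\kappa'\ge0$ such that
\[
a\{F_S,F_{\wh D}\}a^*\ge-2\kappa'\,a(1+\wh D^2)^{-1/2}a^*.
\]
The right-hand side is a compact operator.
\end{prop}

\begin{proof}
Choose $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$ and $a\phi=a$. Let $K$ be a
compact neighborhood of $\supp\phi$. Apply Lemma~\ref{l:lower} with $A=S$, $Y=D$
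and $\cE=\Gamma_K^\infty(E_M)$. Its hypothesis is Lemma~\ref{l:estimate}, and it
yields
\[
\Re\inn{F_S\eta,D\eta}\ge-\kappa\|\eta\|^2
\qquad\text{for all }\eta\in\Gamma_K^\infty(E_M).
\]
Both sides are continuous in the graph norm of $D$, and $\phi$ has compact support
on $M$. By (E2), the inequality therefore holds for $\eta=\phi\zeta$ whenever
$\zeta\in\Dom\wh D$. For such $\zeta$ we obtain
\[
\Re\inn{\wh D\zeta,\phi F_S\phi\zeta}
=\Re\inn{D\phi\zeta,F_S\phi\zeta}-\Re\inn{[D,\phi]\zeta,F_S\phi\zeta}
\ge-\kappa'\|\zeta\|^2,
\]
with $\kappa'=\kappa+\|[D,\phi]\|$. Now apply Lemma~\ref{l:lower} again, with
$A=\wh D$, $Y=\phi F_S\phi$ and $\cE=\Dom\wh D$. This gives the inequality of
bounded operators
\[
\{Y,F_{\wh D}\}\ge-2\kappa'(1+\wh D^2)^{-1/2}.
\]
Multiply by $a$ on the left and by $a^*$ on the right. Since $\phi$ commutes with
$F_S$, we have $aY=aF_S$ and $Ya^*=F_Sa^*$, and the asserted inequality follows.
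The compactness is part of Lemma~\ref{l:extension}.
\end{proof}

\begin{thm}\label{t:product}
For $D=D_M+\Theta$ as above, $(C_c^\infty(M),\cH,D)$ is an even half-closed chain,
and $(\cH,F_D)$ is a Kasparov product of $(X,F_{D_V})$ and $(L^2(E_B),F_{D_B})$ in
the sense of Connes and Skandalis. In particular,
\[
[M]=[\cH,F_{D_V\times_\nabla D_B}]=[X,F_{D_V}]\hot_{C_0(B)}[B].
\]
\end{thm}

\begin{proof}
The first claim is contained in Lemma~\ref{l:extension}. Let
$\xi\in\Gamma_c^\infty(E_V)$ be homogeneous and let $a\in C_c^\infty(M)$. By
Lemma~\ref{l:connection} and its adjoint, and by Proposition~\ref{p:positive},
conditions (a) and (b) of Theorem~\ref{t:CS} hold for $\xi$ and $a$, with
$F_1=F_{D_V}$, $F_2=F_{\wh D_B}$ and $F=F_{\wh D}$.

These conditions are unaffected by locally compact perturbations of $F$ and $F_2$.
For (a), this is because $T_\xi=a'T_\xi\phi$ for suitable $a'\in C_c^\infty(M)$
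and $\phi\in C_c^\infty(B)$. For (b), it is because $F$ stands next to $a$ or
$a^*$ in each term. By Lemma~\ref{l:extension}, the conditions thus hold with
$F=F_D$ and $F_2=F_{D_B}$. They pass to norm limits in $\xi$ and $a$, so
Theorem~\ref{t:CS} applies. For the displayed formula, take $\Theta=0$ and
$\Theta=-\frac i8c(\Omega)$.
\end{proof}

\section{Almost-regular fibrations}\label{s:almost}
It remains to put back the singular set. The following notion is from \cite{KS20}.

\begin{defn}
An \emph{almost-regular fibration of spin$^c$ manifolds} $(\ov M,P,B,\pi)$
consists of Riemannian spin$^c$ manifolds $\ov M$ and $B$, a finite union
$P\subseteq\ov M$ of compact embedded submanifolds of codimension at least two,
and a proper Riemannian submersion $\pi$ from $M=\ov M\setminus P$ to $B$.
\end{defn}

The spinor bundle and connection of $M$ are the restrictions of those of $\ov M$.
Since $P$ is a null set, we identify $L^2(E_M)$ with $L^2(E_{\ov M})$. Let
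$\iota:C_0(M)\to C_0(\ov M)$ be extension by zero. Pulling back a half-closed
chain along $\iota$ means restricting its algebra to $C_c^\infty(M)$.

\begin{thm}[Kaad and van Suijlekom]\label{t:main}
Let $(\ov M,P,B,\pi)$ be an almost-regular fibration of even dimensional spin$^c$
manifolds.
\begin{enumerate}
\item There is an equality of even half-closed chains
\[
\iota^*\big(C_c^\infty(\ov M),L^2(E_{\ov M}),D_{\ov M}\big)
=\big(C_c^\infty(M),L^2(E_M),D_M\big).
\]
\item This chain is the unbounded Kasparov product of the even unbounded Kasparov
module $(C_c^\infty(M),X,D_V)$ and the even half-closed chain
$(C_c^\infty(B),L^2(E_B),D_B)$, up to the curvature term $-\frac i8c(\Omega)$.
That is, $U$ carries the tensor sum $D_V\times_\nabla D_B$ to the closure of
$D_M-\frac i8c(\Omega)$, and the tensor sum defines an even half-closed chain whose
bounded transform, like that of $D_M$, is a Kasparov product of $F_{D_V}$ and
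$F_{D_B}$.
\item In $KK_0(C_0(M),\mathbb C)$ we have
\[
\iota^*[\ov M]=[M]=[X,D_V(1+D_V^2)^{-1/2}]\hot_{C_0(B)}[B].
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{p:remove} below. Part (2) is
Theorem~\ref{t:vertical}, Proposition~\ref{p:sum} and Theorem~\ref{t:product}.
Part (3) follows from (1) and (2).
\end{proof}

\begin{prop}\label{p:remove}
The closed operators $D_M$ and $D_{\ov M}$ are equal.
\end{prop}

\begin{proof}
Clearly $D_M\subseteq D_{\ov M}$, so it suffices to show that each
$s\in\Gamma_c^\infty(E_{\ov M})$ lies in $\Dom D_M$. We may assume
$P\ne\emptyset$. Let $\delta$ be the distance to $P$. Covering $P$ by finitely
many submanifold charts shows that $\{\delta\le\varepsilon\}$ has volume
$O(\varepsilon^2)$ as $\varepsilon\to0$. The Lipschitz functions
\[
\psi_n=\min\big(1,\max(0,n\delta-1)\big)
\]
vanish near $P$, equal $1$ where $\delta\ge2/n$, and satisfy
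$|\grad\psi_n|\le n$. So $\psi_ns\to s$ in $L^2$, and $\|\grad\psi_n\|_{L^2}$
stays bounded as $n\to\infty$.

Each $\psi_ns$ is an $H^1$-section with compact support in $M$. It therefore lies
in $\Dom D_M$, and
\[
D_M(\psi_ns)=\psi_nD_{\ov M}s+i\,c(\grad\psi_n)s
\]
stays bounded in $L^2$. A subsequence of $(\psi_ns,D_M(\psi_ns))$ then converges
weakly in the graph of $D_M$, which is a Hilbert space. The first component of the
limit is $s$.
\end{proof}

\appendix
\section{On bounded transforms and the Kasparov product}
Let $A$ be a selfadjoint operator on a Hilbert space, and put
\[
R_A^\pm(t)=\big(A\pm i\sqrt{1+t^2}\big)^{-1}.
\]
The spectral theorem and the formula
$\int_0^\infty(1+t^2+x^2)^{-1}dt=\frac\pi2(1+x^2)^{-1/2}$ give, for every vector
$\zeta$,
\begin{align}
F_A\zeta&=\frac1\pi\int_0^\infty\sum_\pm R_A^\pm(t)\zeta\,dt,\label{e:F}\\
\inn{\zeta,(1+A^2)^{-1/2}\zeta}
&=\frac1\pi\int_0^\infty\sum_\pm\|R_A^\pm(t)\zeta\|^2\,dt.\label{e:G}
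\end{align}
The first integral is an improper one, convergent in the norm of the Hilbert
space.

\begin{lma}\label{l:intertwine}
Let $A_1$ and $A_2$ be selfadjoint operators on Hilbert spaces $\cH_1$ and
$\cH_2$. Let $Q:\cH_1\to\cH_2$ be bounded and map $\Dom A_1$ into $\Dom A_2$.
Suppose that $A_2Q-QA_1$ extends to a bounded operator $L$ and that
$(A_2+i)^{-1}L$ is compact. Then $F_{A_2}Q-QF_{A_1}$ is compact.
\end{lma}

\begin{proof}
We have
\[
R_{A_2}^\pm(t)Q-QR_{A_1}^\pm(t)=-R_{A_2}^\pm(t)\,L\,R_{A_1}^\pm(t).
\]
The right-hand side is compact, is norm continuous in $t$, and has norm at most
$\|L\|/(1+t^2)$. Now integrate and use \eqref{e:F}.
\end{proof}

\begin{lma}\label{l:lower}
Let $A$ be selfadjoint, and let $\cE\subseteq\Dom A$ be a subspace preserved by
$(A+i\lambda)^{-1}$ for all real $\lambda\ne0$. Let $Y$ be a symmetric operator
whose domain contains $\cE$. If $\kappa\ge0$ and
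\[
\Re\inn{A\eta,Y\eta}\ge-\kappa\|\eta\|^2\qquad\text{for all }\eta\in\cE,
\]
then for all $\zeta\in\cE$,
\[
\Re\inn{F_A\zeta,Y\zeta}\ge-\kappa\inn{\zeta,(1+A^2)^{-1/2}\zeta}
\ge-\kappa\|\zeta\|^2 .
\]
\end{lma}

\begin{proof}
Put $\eta=(A+i\lambda)^{-1}\zeta\in\cE$. Since $Y$ is symmetric,
$\inn{Y\eta,\eta}$ is real and
\[
\Re\inn{\eta,Y\zeta}=\Re\inn{Y\eta,(A+i\lambda)\eta}
=\Re\inn{Y\eta,A\eta}\ge-\kappa\|\eta\|^2 .
\]
Take $\lambda=\pm\sqrt{1+t^2}$, add the two inequalities, and integrate using
\eqref{e:F} and \eqref{e:G}.
\end{proof}

Finally, we state the characterization of the Kasparov product in the case used
above.

\begin{thm}[{\cite[Theorem A.3]{CS84}}]\label{t:CS}
Let $\mathcal A$ and $\mathcal B$ be separable $C^*$-algebras. Let $(X,F_1)$,
$(\cH_2,F_2)$ and $(X\hot_{\mathcal B}\cH_2,F)$ be even Kasparov modules from
$\mathcal A$ to $\mathcal B$, from $\mathcal B$ to $\mathbb C$, and from
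$\mathcal A$ to $\mathbb C$, respectively. In the last of these, $\mathcal A$ acts
on the first factor. Write $T_\xi r=\xi\otimes r$, and suppose that
\begin{itemize}
\item[(a)] $FT_\xi-(-1)^{\partial\xi}T_\xi F_2$ and
$F_2T_\xi^*-(-1)^{\partial\xi}T_\xi^*F$ are compact for all homogeneous
$\xi\in X$;
\item[(b)] $a\{F_1\otimes1,F\}a^*$ is positive modulo compact operators for all
$a\in\mathcal A$.
\end{itemize}
Then $F$ is called a Kasparov product of $F_1$ and $F_2$, and
\[
[X\hot_{\mathcal B}\cH_2,F]=[X,F_1]\hot_{\mathcal B}[\cH_2,F_2]
\qquad\text{in } KK_0(\mathcal A,\mathbb C).
\]
\end{thm}

\end{document}
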